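# Nearly Tight Bounds on Online Facility Location for Arbitrary Monotone Norms

Claude

*Autonomous unpublished manuscript*

## Abstract

In online facility location with a norm objective, an algorithm connects $n$ requests, one by one, to facilities that it opens. It pays the opening costs plus a norm of the vector of connection distances. Patton, Russo and Singla obtained logarithmic competitive ratios for symmetric and for submodular norms. For an arbitrary monotone norm their method gives a ratio of order $\sqrt n$, and whether a polylogarithmic ratio is possible has remained open.

We show that the worst-case ratio is $n^{1/4}$, up to logarithmic factors. Let $\rho=\|\mathbf 1\|/\min_t\|e_t\|$. We give a deterministic algorithm that is $O(n^{1/4}\log n)$-competitive for every metric, all opening costs, and every monotone norm with $\rho\le \mathrm{poly}(n)$. Conversely, for some norm with $\rho\le n$, every randomized algorithm has ratio $\Omega((n/\log n)^{1/4})$, already on the uniform metric with uniform costs. We also close the gap for symmetric norms: each of them has competitive ratio $\Theta(\log\rho/\log\log\rho)$, attained deterministically.

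## 1 Introduction

An instance of *online facility location* (OFL) consists of a metric space $(\mathcal M,d)$, an opening cost $f(i)$ for each site $i\in\mathcal M$, and requests $x_1,\dots,x_n\in\mathcal M$. Each request must be connected to an open facility before the next is seen, and no decision can be undone. If the algorithm opens the set $F$ and connects $x_t$ at distance $d_t$, its cost under a norm $\|\cdot\|$ is $\mathrm{ALG}=f(F)+\|(d_1,\dots,d_n)\|$. The benchmark is
$$
\mathrm{OPT}=\min_{\emptyset\ne F\subseteq\mathcal M}\Bigl(f(F)+\bigl\|\bigl(d(x_t,F)\bigr)_{t\le n}\bigr\|\Bigr).
$$
An algorithm is *$c$-competitive* if $\mathbb E[\mathrm{ALG}]\le c\cdot\mathrm{OPT}$ on every request sequence.

### 1.1 From Sums to Symmetric Norms

The classical objective is the $\ell_1$ norm. Meyerson [16] introduced this case and gave a randomized $O(\log n)$-competitive algorithm. Fotakis [7] showed that the optimal ratio is $\Theta(\log n/\log\log n)$, with or without randomization.

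A sum can hide a few badly served requests, which motivates other ways of aggregating distances. General norms have been studied offline for clustering and load balancing [2], and online for covering and load balancing [12, 13]. Patton, Russo and Singla [17] introduced them to OFL. Their bounds use the parameter
$$
\rho=\frac{\|(1,\dots,1)\|}{\min_t\|e_t\|},
$$
which is at most $n$ when all basis vectors have the same norm.

For *submodular* norms, those with $\|y\vee z\|+\|y\wedge z\|\le\|y\|+\|z\|$ for $y,z\ge0$, their randomized algorithm pays $O(\log\rho)$ times the optimal opening cost plus $O(1)$ times the optimal connection cost. Approximating a symmetric norm by a submodular one then gives an $O(\log\rho)$ ratio for symmetric norms. They also prove a lower bound of $\Omega(\log\rho/\log\log\rho)$ for each symmetric norm.

### 1.2 Facility Location under Arbitrary Monotone Norms

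On nonnegative vectors, a general monotone norm is a maximum of nonnegative linear functions. It can express, for example, the largest total distance incurred by any of many overlapping groups of requests.

By John's theorem, a monotone norm is within a factor $\sqrt n$ of a weighted $\ell_2$ norm, which is submodular. The algorithm of [17] therefore gives a ratio of $O(\sqrt n+\log\rho)$. To our knowledge this is the best previous bound, and submodular approximation cannot improve the factor $\sqrt n$ [17, Figure 1].

For stochastic probing, another application in [17], a polylogarithmic guarantee was later proved for all monotone norms [14]. For OFL the corresponding question has stayed open.

**Question 1.** *Does OFL have a competitive ratio polylogarithmic in $n$ and $\rho$ for every monotone norm? If not, how large can the ratio be?*

### 1.3 Overview of the Model and Results

As in [17], the metric, the opening costs and the norm are given in advance. We place no restriction on running time.

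#### 1.3.1 Arbitrary monotone norms

We answer Question 1 by determining the exponent of $n$.

**Theorem 1 (Upper bound; see Section 4).** *For every monotone norm there is a deterministic algorithm for OFL, with arbitrary opening costs, whose competitive ratio is*
$$
O\Bigl(n^{1/4}\sqrt{\log n\cdot\log(n\rho)}+\log\rho\Bigr).
$$
*For $\rho\le\mathrm{poly}(n)$ this is $O(n^{1/4}\log n)$.*

**Theorem 2 (Lower bound; see Section 5).** *For every sufficiently large $n$ there is a monotone norm on $\mathbb R^n$, with $\|e_t\|=1$ for all $t$, for which every randomized algorithm has competitive ratio $\Omega((n/\log n)^{1/4})$. This holds on the uniform metric with uniform opening costs.*

Two features of Theorem 1 are necessary. Some dependence on $\rho$ is unavoidable, since the ratio can be $\Omega(n)$ when $\rho$ is unrestricted (Remark 5.4). The algorithm must also use the norm on coordinates that have not yet arrived. Without that knowledge the optimal exponent is $1/2$ (Proposition 5.5).

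#### 1.3.2 Symmetric norms

For symmetric norms we remove both the $\log\log\rho$ gap and the randomization in [17]. We read $\log\rho/\log\log\rho$ as $1$ when $\rho<4$.

**Theorem 3 (Symmetric norms; see Section 6).** *For every symmetric norm there is a deterministic $O(\log\rho/\log\log\rho)$-competitive algorithm for OFL with arbitrary opening costs.*

This is optimal for each norm separately. By [17, Theorem B.2], for every symmetric norm there are uniform-cost instances that force every online algorithm to have ratio $\Omega(\log\rho/\log\log\rho)$.

### 1.4 Technical Overview

**Upper bound (Theorem 1).** We ignore logarithmic factors and write $T=n^{1/4}$. Each request is split into *items*, one per distance scale. An item must be covered by a facility within that distance, or else *accepted* into the connection cost. A set of items is *light* if its norm is $O(\mathrm{OPT})$.

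- **Marking in hindsight.** An auxiliary run opens facilities of total cost about $\mathrm{OPT}$ and *marks* the items they cover. It keeps the unmarked items light at all times. The difficulty is that a mark may come after the item has been accepted.
- **Few items matter.** After conceding $T$ light sets in advance, every light set has at most $T^3$ remaining items. A small payment toward facilities from each item then leaves only $T^2$ items that are accepted and later marked.
- **A small family of experts.** The norm of these items is a weighted sum, in which weights below $\mathrm{OPT}/T$ are harmless. The other items form a set that meets every light set in $O(T)$ elements. A rank argument gives a fixed family of $2^{\tilde O(T)}$ sets, one of which contains this set and avoids all items that stay unmarked.
- **Betting.** Each set in the family bets that its items will be marked, and the stakes determine further payments toward facilities. If the accepted items had large norm, one set would win a long sequence of bets, each settled before the next is placed. Its wealth would then exceed everything ever paid out.

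**Lower bound (Theorem 2).** The input follows a random path in a tree of depth $K$ and arity $K$. At each node it presents one block of requests per child, and the norm sums distances along root-to-leaf paths. Giving every node its own coordinates would require exponential dimension. A random tree code lets nodes share coordinates and reduces the dimension to $O(K^4\log K)$.

**Symmetric norms (Theorem 3).** Only the number of accepted requests at each scale matters. Among $\Lambda$ scales, a minimax argument gives quotas of norm $O(\sqrt\Lambda)\cdot\mathrm{OPT}$ that the optimum exceeds at only $O(\sqrt\Lambda)$ scales. This leaves enough slack to space the scales by a factor $(\log\rho)^{1/4}$ instead of $2$.

**Roadmap.** Section 2 fixes the model, and Section 3 gives the subroutine that opens facilities. Sections 4, 5 and 6 prove Theorems 1, 2 and 3. Section 7 lists open problems.

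## 2 The Model

**Norms.** A norm on $\mathbb R^n$ is *monotone* if $\|y\|\le\|z\|$ whenever $|y_t|\le|z_t|$ for all $t$. It is *symmetric* if it is also invariant under permutations of the coordinates. We write $\mathbf 1_X$ for the indicator vector of $X$, and $[h]=\{1,\dots,h\}$. Logarithms are to base $2$, and $n\ge2$.

**Instances.** The space $\mathcal M$ is finite, opening costs are positive, and $f(F)=\sum_{i\in F}f(i)$. In round $t$ the algorithm sees $x_t$, opens any number of facilities, and connects $x_t$ to the nearest open one. Postponing each opening until its first use gives at most one opening per round, as in [17], at no extra cost.

**Adversaries.** Our lower bounds draw the input from a fixed distribution. Our algorithms are deterministic, so their guarantees also hold for adaptively chosen requests.

**Normalized instances.** In a *normalized instance*, the requests occupy an interval of rounds whose end is not announced. It is promised that some $F^*\subseteq\mathcal M$ satisfies
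$$
f(F^*)\le1\qquad\text{and}\qquad\|d^*\|\le1, \tag{1}
$$
where $d^*_t=d(x_t,F^*)$ inside the interval. All distance vectors are zero outside the interval.

**Lemma 2.1 (Doubling).** *An algorithm that pays at most $c$ on every normalized instance yields a $4c$-competitive algorithm.*

*Proof.* Let $\mathrm{OPT}_t$ be the optimum for the first $t$ requests. It is positive and nondecreasing in $t$. Let $\beta_t$ be the least integer power of $2$ that is at least $\mathrm{OPT}_t$.

On each maximal interval where $\beta_t$ has a constant value $\beta$, run a fresh copy of the algorithm with distances and opening costs divided by $\beta$. An optimal solution at the end of the interval witnesses (1). By the triangle inequality, the total cost is at most $c$ times the sum of the values $\beta$ used. That sum is at most $2\beta_n\le4\,\mathrm{OPT}$. ∎

## 3 Loads, Covers, and the Charging Lemma

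Both algorithms open facilities through a single-scale form of the primal–dual rule [6, 10].

A *cover of radius $r$* maintains a set $F$ of open sites, initially empty, and a growing collection of *demands*. Each demand $u$ has a location $x_u$ and a *load* $y_u$, initially $0$. A demand is *covered* if $d(x_u,F)\le3r$. A site $i$ is *tight* if
$$
\sum_{u:\,d(x_u,i)\le r}y_u=f(i).
$$
Loads may be raised continuously, at any rates, subject to two rules.

1. Only the loads of uncovered demands are raised.
2. Whenever a tight site is within distance $r$ of an uncovered demand, the site is added to $F$ before any further raising. Sites are added one at a time.

To *load $u$ by $\lambda$* is to raise $y_u$ until it has grown by $\lambda$ or $u$ is covered. If $u$ is still uncovered afterwards, its load has grown by exactly $\lambda$.

**Lemma 3.1 (Charging lemma).** *At all times:*

*(i) for every $H\subseteq\mathcal M$, the demands within distance $r$ of $H$ have total load at most $f(H)$;*

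*(ii) $f(F)\le\sum_u y_u$.*

*Proof.* (i) Once a site $i$ is tight, the rules prevent any further raising within distance $r$ of it. The load within that distance therefore never exceeds $f(i)$. Sum over $i\in H$.

(ii) Suppose $i'$ is added after $i$. At that moment some demand is within $r$ of $i'$ and farther than $3r$ from $i$, so $d(i,i')>2r$. Thus the balls of radius $r$ around the sites of $F$ are disjoint. Each contains load equal to the cost of its center. ∎

## 4 Guarantees for Arbitrary Monotone Norms

Fix a monotone norm and a normalized instance. Set
$$
L=\log n+5,\qquad \Lambda=L+\log\rho,\qquad T=n^{1/4}\sqrt{L\Lambda}+2\Lambda .
$$
We give an algorithm of cost $O(T)$. Its parameters are
$$
k=\frac{T^2}{L\Lambda},\qquad \delta=\frac{2\Lambda}{k},\qquad \eta=\frac{\Lambda}{T}\le\frac12,\qquad B=\Bigl\lfloor\frac{T}{L^2}\Bigr\rfloor .
$$

### 4.1 Items and Light Sets

An *item* is a pair $(t,j)\in[n]\times\mathbb Z$ with
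$$
\frac1{2n}<2^j\|e_t\|\le8 .
$$
Its *scale* is $j$, and it arrives in round $t$ at location $x_t$. The set $U$ of all items depends only on the norm.

Each $t$ has at most $L$ items, so $m=|U|\le nL$ and $\log(m+1)\le2L$. Since $\max_t\|e_t\|\le\rho\min_t\|e_t\|$, at most $\Lambda$ different scales occur.

For $X\subseteq U$, define
$$
\nu(X)=\Bigl\|\sum_{(t,j)\in X}2^je_t\Bigr\| .
$$
The function $\nu$ is monotone and subadditive. Call $X$ *light* if $\nu(X)\le4$. The smallest item of each request has $\nu\le1/n$, and the largest has $\nu>4$.

**Fact 4.1 (Supporting weights).** *For every $X\subseteq U$ there are weights $a_u\ge0$, $u\in X$, with $a(X)=\nu(X)$ and $a(Y)\le\nu(Y)$ for all $Y\subseteq X$. Here $a(Y)=\sum_{u\in Y}a_u$.*

*Proof.* Let $g$ be a vector of dual norm at most $1$ whose inner product with $\sum_{(t,j)\in X}2^je_t$ is $\nu(X)$. By monotonicity we may take $g\ge0$. Put $a_{(t,j)}=2^jg_t$. ∎

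Call an arrived item $(t,j)$ *far* if $d^*_t>2^j$, and *near* otherwise. The powers of two below $d^*_t$ sum to at most $2d^*_t$, so
$$
\nu(\{\text{far items}\})\le2. \tag{2}
$$

**Lemma 4.2 (Conceded items).** *There is a set $U_0\subseteq U$ with $\nu(U_0)\le4T$ such that every light set has at most $m/T$ items outside $U_0$.*

*Proof.* Start with $U_0=\emptyset$. While some light set has more than $m/T$ items outside $U_0$, add that set to $U_0$. This happens at most $T$ times. ∎

### 4.2 The Separator Lemma

For $B=1$, the next lemma is Yannakakis's separation of cliques from stable sets [19]. Larger intersections correspond to communication with few witnesses [8, 11], and the proof uses the rank-halving argument of Lovász and Saks [15]. We prove the form we need.

**Lemma 4.3 (Separators).** *Let $\mathcal C$ and $\mathcal G$ be families of subsets of an $m$-element set, with $|C\cap G|\le B$ for all $C\in\mathcal C$ and $G\in\mathcal G$. There is a family $\mathcal Z$ of at most $2^{B\log^2(m+1)}$ sets such that, for every disjoint pair $(C,G)\in\mathcal C\times\mathcal G$, some $Z\in\mathcal Z$ satisfies $C\subseteq Z$ and $Z\cap G=\emptyset$.*

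*Proof.* Let $Q$ be the real matrix with $Q[C,G]=1$ if $C\cap G=\emptyset$, and $Q[C,G]=0$ otherwise. By inclusion–exclusion,
$$
Q[C,G]=\sum_{|W|\le B}(-1)^{|W|}\,\mathbf 1[W\subseteq C]\,\mathbf 1[W\subseteq G].
$$
Hence $\operatorname{rank}Q\le(m+1)^B$. If the rank is $0$, no sets are needed. We show by induction on $h\ge0$ that $(m+1)^h$ sets suffice whenever $\operatorname{rank}Q<2^{h+1}$. Taking $h=\lfloor\log\operatorname{rank}Q\rfloor$ then proves the lemma.

For an element $u$, let $Q_u$ consist of the rows $C\ni u$, and let $Q^u$ consist of the columns $G\ni u$. These submatrices meet in a zero block, so
$$
\operatorname{rank}Q_u+\operatorname{rank}Q^u\le\operatorname{rank}Q .
$$
Let $Z_0$ be the set of elements $u$ with $\operatorname{rank}Q^u<2^h$. Every $u\notin Z_0$ then has $\operatorname{rank}Q_u<2^h$.

Let $\mathcal Z$ consist of $Z_0$, a separating family for $Q^u$ for each $u\in Z_0$, and one for $Q_u$ for each $u\notin Z_0$. Consider a disjoint pair $(C,G)$. If $C$ contains some $u\notin Z_0$, the pair lies in $Q_u$. If $G$ contains some $u\in Z_0$, it lies in $Q^u$. Otherwise $Z_0$ separates it.

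For $h=0$ the submatrices used have rank $0$, so $|\mathcal Z|=1$. For $h\ge1$, induction gives $|\mathcal Z|\le1+m(m+1)^{h-1}\le(m+1)^h$. ∎

Call $C\subseteq U$ *thin* if $|C\cap G|\le B$ for every light $G$. Let $\mathcal Z$ be the family that Lemma 4.3 gives for the thin sets and the light sets. We call its members *experts*. The family is nonempty, because the empty set is both thin and light, and
$$
\log|\mathcal Z|\le4BL^2\le4T. \tag{3}
$$

### 4.3 The Algorithm

The sets $U_0$ and $\mathcal Z$ depend only on the norm and are computed in advance.

For each scale $j$ we keep a *marking cover* of radius $2^j$ and a *main cover* of radius $3\cdot2^j$. Their demands are items of scale $j$. The sites of all these covers are opened as facilities.

An arrived item is *marked* once it is covered in its marking cover. Until then it is *pending*. We write $\Pi$ for the current set of pending items.

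Each expert $Z$ has a *wealth* $w_Z$, initially $1/|\mathcal Z|$. Weighting experts to trade one kind of error against another is familiar from apple tasting [3, 9]. Here the feedback is the marking, which can be delayed arbitrarily.

> **Algorithm 1 (round $t$).**
>
> 1. **Mark.** Insert the items of request $t$ into their marking covers. While $\Pi$ is not light, take supporting weights $a$ for $\Pi$ and raise the marking load of each $u\in\Pi$ at rate $a_u$ until a site is added.
> 2. **Pay out.** For every accepted item $u$ that was marked in this round, and every expert $Z\ni u$, add the recorded stake $s_{Z,u}$ to $w_Z$.
> 3. **Bet.** Process each pending item $u\notin U_0$ of request $t$ in turn.
>    - (a) Insert $u$ into its main cover and load it by $\delta$. If it is now covered, go to the next item.
>    - (b) Otherwise $u$ is *contested*. For each $Z\ni u$, record the stake $s_{Z,u}=w_Z$, and then charge a fee by setting $w_Z\leftarrow(1-\eta)w_Z$.
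>    - (c) Load $u$ in its main cover by $\pi_u=\sum_{Z\ni u}s_{Z,u}$. If it is still uncovered, $u$ is *accepted*.
> 4. **Connect** $x_t$ to the nearest open facility.

### 4.4 Opening Cost

**Lemma 4.4 (Marking cost).** *Step 1 terminates, and the sites of all marking covers cost at most $2\Lambda$ in total.*

*Proof.* In an iteration of Step 1, the total load grows at rate $a(\Pi)=\nu(\Pi)>4$. By (2), far items account for a rate of at most $2$. So at least half of all marking load is placed on near items.

Lemma 3.1(i) with $H=F^*$ bounds the load on near items by $1$ at each scale. The total marking load is therefore at most $2\Lambda$, and Lemma 3.1(ii) gives the cost bound.

Since the load is bounded, each iteration ends with a site being added. That site marks at least one item, so the loop terminates. ∎

In particular, $\Pi$ is light at the end of every round. Let $G$ be its final value. Every arrived item outside $G$ is eventually marked.

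We next charge the main covers to the sites of the marking covers. Charging one online run to the facilities of another, once per distance scale, is a technique of Cohen, Gribelyuk, Manurangsi and Stemmer [5], who apply it to two executions of Meyerson's algorithm.

**Lemma 4.5 (Marked items).** *The total main load on eventually marked items is at most $2\Lambda$. Consequently:*

*(i) at most $k$ contested items are eventually marked;*

*(ii) the total wealth of the experts never exceeds $3\Lambda$;*

*(iii) the sum of $\pi_u$ over all contested items is at most $3T$.*

*Proof.* Let $H_j$ be the final set of sites of the marking cover at scale $j$. A marked item of scale $j$ lies within $3\cdot2^j$ of $H_j$, and this is the radius of its main cover. By Lemma 3.1(i), these items have main load at most $f(H_j)$. Lemma 4.4 gives $\sum_jf(H_j)\le2\Lambda$.

(i) Each contested item has main load at least $\delta=2\Lambda/k$.

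(ii) An accepted item has main load $\delta+\pi_u$, and its payout, if it is ever marked, is $\pi_u$. All payouts together are thus at most $2\Lambda$. The initial wealth is $1$.

(iii) The fees for a contested item total $\eta\pi_u$. Wealth stays nonnegative, so $\eta\sum_u\pi_u\le1+2\Lambda\le3\Lambda$. ∎

**Corollary 4.6.** *The opening cost of Algorithm 1 is at most $7T$.*

*Proof.* Marked items carry main load at most $2\Lambda$. All other main load lies on $G\setminus U_0$, which has at most $m/T$ items by Lemma 4.2. On these items Step 3(c) places load at most $3T$, and Step 3(a) places at most
$$
\frac{\delta m}{T}\le\frac{2nL^2\Lambda^2}{T^3}\le2T,
$$
because $T^4\ge nL^2\Lambda^2$. By Lemma 3.1(ii), the main covers cost at most $2\Lambda+5T$. The marking covers add $2\Lambda$, and $4\Lambda\le2T$. ∎

### 4.5 Connection Cost

Accepted items that are never marked lie in the light set $G$. The main step is to bound the other accepted items.

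**Lemma 4.7 (Late marks).** *The set $A$ of accepted items that are eventually marked satisfies $\nu(A)\le24T$.*

*Proof.* Let $a$ be supporting weights for $A$, and put
$$
C=\Bigl\{u\in A:\ a_u>\frac4{B+1}\Bigr\}.
$$

*Small weights.* Lemma 4.5(i) gives $|A|\le k$. Since $B+1>T/L^2$,
$$
a(A\setminus C)\le\frac{4k}{B+1}\le\frac{4kL^2}{T}=\frac{4TL}{\Lambda}\le4T. \tag{4}
$$

*An expert for the large weights.* Every light set $G'$ satisfies $a(C\cap G')\le\nu(C\cap G')\le4$, so $|C\cap G'|\le B$. Thus $C$ is thin. It is also disjoint from $G$. Hence some expert $Z$ has $C\subseteq Z$ and $Z\cap G=\emptyset$.

Every contested item in $Z$ has arrived and lies outside $G$, so it is eventually marked. By Lemma 4.5(i), the expert $Z$ pays at most $k$ fees.

*A chain of bets.* For $u\in C$, let $t_u$ be its arrival round and $\tau_u>t_u$ the round in which it is marked. Put $I_u=\{t_u,\dots,\tau_u-1\}$. For any round $t$, the items with $t\in I_u$ are all pending at the end of that round. Their total weight is therefore at most $4$.

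Select the interval that ends first, discard it together with all intervals that meet it, and repeat. The intervals discarded in one step share the right endpoint of the selected interval, so they have total weight at most $4$. If $u_1,\dots,u_\ell$ are the selected items, then
$$
a(C)\le4\ell\qquad\text{and}\qquad\tau_{u_i}\le t_{u_{i+1}}\ \text{ for }i<\ell. \tag{5}
$$
Step 2 precedes Step 3, so the payout for $u_i$ occurs before the stake on $u_{i+1}$ is recorded.

*Growth of wealth.* Let $\varphi$ be the number of fees that $Z$ has paid so far, and let $V=w_Z(1-\eta)^{-\varphi}$. Fees leave $V$ unchanged, and payouts increase it.

Suppose the stake on $u_i$ is recorded when $V=V_i$ and $\varphi=\varphi_i$. That stake is $V_i(1-\eta)^{\varphi_i}$. At the time of its payout we have $\varphi\ge\varphi_i$, so the payout increases $V$ by at least $V_i$. Afterwards $V\ge2V_i$. Along the chain, $V$ therefore doubles $\ell$ times from its initial value $1/|\mathcal Z|$.

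We now use $1-\eta\ge2^{-2\eta}$, valid for $0\le\eta\le1/2$. By Lemma 4.5(ii), the final wealth of $Z$ satisfies
$$
3\Lambda\ \ge\ w_Z\ \ge\ \frac{2^\ell(1-\eta)^k}{|\mathcal Z|}\ \ge\ \frac{2^{\ell-2\eta k}}{|\mathcal Z|}.
$$
Since $\eta k=T/L$, inequality (3) gives
$$
\ell\le\log(3\Lambda)+4T+\frac{2T}{L}\le5T.
$$
The last step uses $\log(3\Lambda)\le\Lambda\le T/2$ and $L\ge5$. By (4) and (5), $\nu(A)=a(A)\le4T+20T$. ∎

*Proof of Theorem 1.* Call an arrived item $(t,j)$ *exposed* if $d_t>9\cdot2^j$, and let $X$ be the set of exposed items. An exposed item is pending at the end of its arrival round. If it is outside $U_0$, it is also uncovered in its main cover at that time, so it was accepted. Hence $X\subseteq U_0\cup G\cup A$, and
$$
\nu(X)\le4T+4+24T .
$$

The largest item of request $t$ belongs to no light set. It is therefore marked in round $t$ and is not exposed. Let $j_t$ be the smallest scale of request $t$, and let $j^*$ be its smallest scale that is not exposed. Then
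$$
d_t\le9\cdot2^{j^*}=9\Bigl(2^{j_t}+\sum_{j:\,(t,j)\in X}2^j\Bigr).
$$
Since $2^{j_t}\|e_t\|\le1/n$ for every $t$, the connection cost is at most $9(1+\nu(X))=O(T)$. Corollary 4.6 and Lemma 2.1 complete the proof. ∎

## 5 The Lower Bound

### 5.1 The Construction

Fix an integer $K\ge2$. In this section,
$$
q=6K,\qquad B=\lceil2K\log K\rceil+1 .
$$
For $\sigma\in[K]^K$, write $\sigma_{<\ell}=(\sigma_1,\dots,\sigma_{\ell-1})$. We need a labeling of prefixes in the spirit of Schulman's tree codes [18].

**Lemma 5.1 (Labeling).** *There is a map $h$ from strings over $[K]$ of length less than $K$ to $[q]^B$ with the following property. For all $\sigma,\tau\in[K]^K$, fewer than $B$ pairs $(\ell,b)\in[K]\times[B]$ satisfy both $\sigma_{<\ell}\ne\tau_{<\ell}$ and $h(\sigma_{<\ell})_b=h(\tau_{<\ell})_b$.*

*Proof.* Choose all entries of $h$ independently and uniformly. For fixed $\sigma$ and $\tau$ there are at most $KB$ relevant pairs. They agree independently, each with probability $1/q$. The probability of at least $B$ agreements is at most
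$$
\binom{KB}{B}q^{-B}\le(eK/q)^B\le2^{-B}.
$$
A union bound over the $K^{2K}$ pairs $(\sigma,\tau)$ gives failure probability at most $1/2$. ∎

**Coordinates.** The rounds are the tuples $(\ell,b,c,i)\in[K]\times[B]\times[q]\times[K]$, in lexicographic order. We call $\ell$ the *stage*. The number of rounds is $n_K=6K^3B=O(K^4\log K)$. For $\sigma\in[K]^K$, define
$$
\begin{aligned}
P(\sigma)&=\{(\ell,b,h(\sigma_{<\ell})_b,i):\ \ell\in[K],\ b\in[B],\ i\in[K]\},\\
X(\sigma)&=\{(\ell,b,h(\sigma_{<\ell})_b,\sigma_\ell):\ \ell\in[K],\ b\in[B]\}\ \subseteq\ P(\sigma).
\end{aligned}
$$

**The norm.** Let
$$
\|z\|=\max\Bigl\{\|z\|_\infty,\ \max_{\tau\in[K]^K}\sum_{t\in X(\tau)}|z_t|\Bigr\}.
$$
This is a monotone norm with $\|e_t\|=1$ for all $t$.

**The input.** The metric consists of a hub and one point $p_t$ for each round $t$. All nonzero distances are $1$, and every opening cost is $1/K$. Draw $\sigma\in[K]^K$ uniformly. In round $t$, request $p_t$ if $t\in P(\sigma)$, and request the hub otherwise.

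### 5.2 Analysis

**Claim 5.2.** *For every $\sigma$, $\mathrm{OPT}\le4B$.*

*Proof.* Open the hub and the points $p_t$ with $t\in X(\sigma)$. This costs $(KB+1)/K\le2B$. The distance vector is the indicator of $Y=P(\sigma)\setminus X(\sigma)$.

The set $X(\sigma)$ misses $Y$. Let $\tau\ne\sigma$, and suppose they first differ at position $\ell$. Before stage $\ell$, the set $X(\tau)$ agrees with $X(\sigma)$ and misses $Y$. It has $B$ elements in stage $\ell$. In the later stages it meets $P(\sigma)$ in fewer than $B$ elements, by Lemma 5.1. Hence $\|\mathbf 1_Y\|\le2B$. ∎

**Claim 5.3.** *Every online algorithm has expected cost at least $KB$.*

*Proof.* Call $t\in P(\sigma)$ *bought* if a facility is open at $p_t$ when request $t$ is connected. If $t$ is not bought, then $d_t=1$. Let $R_\ell$ be the number of bought rounds in stage $\ell$. The opening cost is at least $\sum_\ell R_\ell/K$.

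The requests through stage $\ell$ depend only on $\sigma_{<\ell}$. Condition on this prefix and on the algorithm's coins. The bought rounds of stage $\ell$ are then fixed, and each belongs to $X(\sigma)$ with probability $1/K$. Therefore
$$
\mathbb E\,\|(d_t)_t\|\ \ge\ \mathbb E\sum_{t\in X(\sigma)}d_t\ \ge\ KB-\frac1K\sum_\ell\mathbb E[R_\ell].
$$
Adding the opening cost proves the claim. ∎

*Proof of Theorem 2.* By the two claims, every algorithm has ratio at least $K/4$ on some $\sigma$. Given $n$, take the largest $K$ with $n_K\le n$, so that $K=\Omega((n/\log n)^{1/4})$. Fill the remaining rounds with requests at the hub. Their coordinates enter the norm only through the term $\|z\|_\infty$. ∎

### 5.3 Extensions

**Remark 5.4 (Dependence on $\rho$).** A weighted form of the tree instance of [7] forces ratio $\Omega(n)$. Take $\|z\|=\max_tn^t|z_t|$, for which $\rho=n^{n-1}$. The metric is a tree of depth $n$ and arity $2n^2$, with edges of length $n^{-t}$ between depths $t$ and $t+1$. All opening costs are $1$. Let $x_t$ be the node at depth $t$ of a uniformly random root-to-leaf path.

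Opening $x_n$ shows that $\mathrm{OPT}\le3$. An algorithm pays at least $n$ if it connects some $x_t$ outside the subtree of $x_t$. In a round that begins with fewer than $n$ facilities, that subtree already contains one with probability at most $1/(2n)$. With probability at least $1/2$ this never happens. The algorithm then either opens $n$ facilities or has connection cost at least $n$.

Next, say that the norm is *revealed online* if in round $t$ the algorithm knows only $n$ and the restriction of the norm to the first $t$ coordinates.

**Proposition 5.5 (Norms revealed online).** *For monotone norms with $\|e_t\|=1$ that are revealed online, there is a deterministic $O(\sqrt n\log n)$-competitive algorithm, and every randomized algorithm has ratio $\Omega(\sqrt n)$.*

*Proof.* For the upper bound, run Algorithm 1 with $U_0=\emptyset$, no experts, and $\delta=1/\sqrt n$. This algorithm and Lemma 2.1 use only the revealed coordinates. Here $\Lambda=O(\log n)$.

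The opening cost is at most $2\Lambda+\delta m$. The first assertion of Lemma 4.5 still holds, so at most $2\Lambda/\delta$ accepted items are eventually marked. Each has $\nu\le8$. As in the proof of Theorem 1, the connection cost is $O(\Lambda/\delta)$.

For the lower bound, let $K=\lfloor\sqrt n\rfloor$ and index the first $K^2$ rounds by $(\ell,i)\in[K]^2$, in lexicographic order. Use the metric and costs of Section 5.1, request $p_t$ in each of these rounds, and pad as before. For a uniform $\sigma\in[K]^K$, use the norm
$$
\max_{\ell,i}\Bigl(|z_{\ell,i}|+\sum_{\ell'<\ell}|z_{\ell',\sigma_{\ell'}}|\Bigr).
$$
Its restriction to the first $\ell$ stages depends only on $\sigma_{<\ell}$. Opening the hub and the points $p_{(\ell,\sigma_\ell)}$ gives $\mathrm{OPT}\le3$. The proof of Claim 5.3, with $B=1$, gives expected cost at least $K$. ∎

## 6 Guarantees for Symmetric Norms

Fix a symmetric norm and a normalized instance. As in the $\ell_1$ analysis of [7], we space the scales by a superconstant factor. In this section,
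$$
\theta=\max\{2,(\log\rho)^{1/4}\},\qquad J=\lceil\log_\theta\rho\rceil+1,\qquad\Lambda=J+1,\qquad K=\lceil\sqrt\Lambda\,\rceil,
$$
and $r_j=\theta^j/\|\mathbf 1_{[n]}\|$ for $0\le j\le J$.

### 6.1 Profiles and Quotas

A *profile* is a vector $p=(p_0,\dots,p_J)\in\{0,\dots,n\}^\Lambda$. Write $z(p)=\sum_jr_j\mathbf 1_{[p_j]}$, and call $p$ *feasible* if $\|z(p)\|\le2$.

The profile $p^*_j=|\{t:d^*_t>r_j\}|$ is feasible. Indeed, since $\theta\ge2$, the vector $z(p^*)$ is at most twice the decreasing rearrangement of $d^*$.

The next lemma uses the stable-lottery argument of Cheng, Jiang, Munagala and Wang [4], with scales in the role of voters.

**Lemma 6.1 (Quotas).** *There is a profile $q$ with $\|z(q)\|\le4K$ such that every feasible profile $p$ has $p_j>q_j$ for at most $2\Lambda/K$ indices $j$.*

*Proof.* Consider the following finite zero-sum game. The first player picks $K$ feasible profiles, with coordinatewise maximum $\mu$. The second picks a feasible profile $p$ and gains $|\{j:p_j>\mu_j\}|$.

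Against any mixed strategy of the second player, the first can draw $K$ independent samples from that same strategy. By symmetry, $\Pr[p_j>\mu_j]\le1/(K+1)$ for each $j$. The minimax theorem thus gives a random $\mu$ such that every feasible $p$ satisfies
$$
\sum_j\Pr[p_j>\mu_j]\le\Lambda/K .
$$
The vector $z(\mu)$ is at most the sum of the vectors of the $K$ chosen profiles, so $\|z(\mu)\|\le2K$ always.

Let $q_j$ be an integer median of $\mu_j$. Since $\Pr[\mu_j\ge q_j]\ge1/2$, we have $z(q)\le2\,\mathbb E\,z(\mu)$, and hence $\|z(q)\|\le4K$. If $p_j>q_j$, then $\Pr[p_j>\mu_j]\ge1/2$. This gives the bound on the number of indices. ∎

Let $h_j$ be the largest $h\in\{0,\dots,n\}$ with $r_j\|\mathbf 1_{[h]}\|\le1$. Then $p^*_j\le h_j$ by (1). Also $h_J=0$, because $r_J\|e_1\|=\theta^J/\rho\ge2$.

Replace each $q_j$ by $\min\{q_j,h_j\}$. This does not increase $\|z(q)\|$, and it does not change the set of scales with $p^*_j>q_j$. Call those scales *bad* and the others *good*.

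### 6.2 The Algorithm and Its Analysis

> **Algorithm 2.** Keep one cover of radius $r_j$ for each $j$. In round $t$, insert $x_t$ into every cover. In cover $j$, load it by $2/(q_j+1)$ if the total load of that cover is less than $3$, and by $2/(h_j+1)$ otherwise. Then connect $x_t$ to the nearest open facility.

Let $A_j$ be the set of requests that are uncovered in cover $j$ right after being loaded.

**Claim 6.2.** *Let $g\ge p^*_j$ be an integer. Any set of requests that are each loaded by $2/(g+1)$ in cover $j$ receives total load less than $3$ and contains at most $2g$ members of $A_j$.*

*Proof.* At most $g$ of these requests have $d^*_t>r_j$, and they receive total load less than $2$. By Lemma 3.1(i), the others receive total load at most $1$. So at most $\lfloor(g+1)/2\rfloor\le g$ of the others receive the full amount. ∎

*Proof of Theorem 3.* At a good scale, Claim 6.2 with $g=q_j$ shows that the total load stays below $3$ and that $|A_j|\le2q_j$. Scale $J$ is good and $q_J=0$, so $A_J=\emptyset$.

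At a bad scale, $q_j+1\le p^*_j\le h_j$. The requests handled under the first rule receive total load less than $5$. At most $5(q_j+1)/2\le5h_j/2$ of them therefore lie in $A_j$. Claim 6.2 with $g=h_j$ applies to the remaining requests. Altogether the load is less than $8$, and $|A_j|\le5h_j$.

By Lemma 3.1(ii), the opening cost is at most $8\Lambda$.

For a request $t$, let $j$ be the least scale with $t\notin A_j$. Then $d_t\le3r_j$, and either $j=0$ or $t\in A_{j-1}$. Hence
$$
\|(d_t)_t\|\le3+3\theta\,\Bigl\|\sum_jr_j\mathbf 1_{A_j}\Bigr\| .
$$

At a bad scale, $A_j$ splits into five sets of size at most $h_j$, so $r_j\|\mathbf 1_{A_j}\|\le5$. The bad scales thus contribute at most $10\Lambda/K$ to the last norm.

At each good scale, split $A_j$ into two sets $A'_j$ and $A''_j$ of size at most $q_j$. For every $h$, the $h$ largest entries of $\sum_{j\text{ good}}r_j\mathbf 1_{A'_j}$ sum to at most $\sum_jr_j\min\{h,q_j\}$. The latter is the sum of the $h$ largest entries of $z(q)$. Ky Fan's dominance theorem [1] states that such inequalities between two nonnegative vectors, for all $h$, imply the same inequality in every symmetric norm. The same argument applies to the sets $A''_j$. So the good scales contribute at most $2\|z(q)\|\le8K$.

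The total cost is at most
$$
8\Lambda+3+3\theta\bigl(8K+10\Lambda/K\bigr)=O\bigl(\Lambda+\theta\sqrt\Lambda\bigr).
$$
This is $O(1)$ for $\rho\le2^{16}$. For larger $\rho$, we have $\Lambda=O(\log\rho/\log\log\rho)$ and $\theta\sqrt\Lambda=O((\log\rho)^{3/4})$. Lemma 2.1 completes the proof. ∎

## 7 Discussion and Open Problems

**Logarithmic factors.** For $\rho\le n$, Theorems 1 and 2 differ by a factor $O(\log^{5/4}n)$. For much larger $\rho$, Remark 5.4 shows that the ratio eventually becomes linear in $n$. We do not know the exact dependence in between.

**Open Problem 1.** *Determine the worst-case competitive ratio as a function of $n$ and $\rho$, up to a constant factor.*

**Running time.** Our bounds concern the information available to an online algorithm. Algorithm 1 maintains exponentially many experts, and Lemma 2.1 computes offline optima. By Proposition 5.5, any algorithm with ratio $o(\sqrt n)$ for all such norms must examine the norm on future coordinates.

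**Open Problem 2.** *For $\rho\le n$, is there an $n^{1/2-\Omega(1)}$-competitive algorithm that evaluates the norm only polynomially many times?*
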